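\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\expect}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\Ext}{Ext}

\title{Angles on random $2$-dimensional hypertrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kahle and Newman proved that, with high probability, a determinantal random $2$-dimensional hypertree is aspherical and its fundamental group is hyperbolic of cohomological dimension $2$. We give a short proof. We assign angles to the triangles by an explicit rule, so that every triangle has angle sum at most $177^\circ$ and every cycle around a vertex has total angle at least $360^\circ$. Asphericity and a linear isoperimetric inequality then both follow from Euler's formula.
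\end{abstract}

\maketitle

\section{Introduction}

Cayley's formula counts $n^{n-2}$ trees on the vertex set $[n]=\{1,\dots,n\}$. Kalai \cite{Kalai} extended it to simplicial complexes of every dimension. We need only dimension two.

\begin{definition}
A \emph{$2$-tree}, or $2$-dimensional hypertree, on $[n]$ is a $2$-dimensional simplicial complex $S$ that contains all $\binom n2$ edges and has $H_1(S;\Q)=H_2(S;\Q)=0$.
\end{definition}

Let $\T(n)$ be the set of these complexes. Each has $\binom{n-1}{2}$ triangles, by Euler's formula, and a finite integral homology group $H_1(S)$.

\begin{theorem}[Kalai \cite{Kalai}]\label{thm:kalai}
$$\sum_{S\in\T(n)}|H_1(S)|^2=n^{\binom{n-2}{2}}.$$
\end{theorem}

Dividing by the right-hand side gives the \emph{determinantal measure} of Lyons \cite{Lyons03,Lyons09}, under which $S$ has probability $|H_1(S)|^2/n^{\binom{n-2}{2}}$. The notation $T\sim\T(n)$ means that $T$ has this distribution.

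Our aim is a short proof of the main result of Kahle and Newman \cite{KN}, which we state with explicit bounds. Recall that a space is \emph{aspherical} if its universal cover is contractible. The length $L(\gamma)$ and area $A(\gamma)$ of a loop are defined in Section \ref{sec:hyper}.

\begin{theorem}\label{thm:main}
Let $T\sim\T(n)$. With probability $1-O(1/n)$, all of the following hold.
\begin{enumerate}
\item The group $\pi_1(T)$ is hyperbolic. In fact $A(\gamma)\le 60\,L(\gamma)$ for every null-homotopic loop $\gamma$ in $T$.
\item The complex $T$ is aspherical.
\item The group $\pi_1(T)$ has cohomological dimension $2$ over $\Z$.
\end{enumerate}
\end{theorem}

The proof in \cite{KN} draws on work about the Linial--Meshulam random complex. For (1) it combines Gromov's local-to-global principle with an isoperimetric inequality of Babson, Hoffman, and Kahle \cite{BHK}, which in turn rests on a classification of the homotopy types of sparse complexes. For (2) it uses a finite list of forbidden subcomplexes constructed by Costa and Farber \cite{CF}, and for (3) the Stallings--Swan theorem.

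We use none of these results. The inequality of \cite{BHK} allows subcomplexes with almost twice as many triangles as vertices, but small subcomplexes of $T$ have no more triangles than vertices. This is restrictive enough that we can put a negatively curved system of angles on all of $T$ at once. The only facts we quote about the topology of $2$-complexes, beyond basic algebraic topology, are the two standard statements on reduced diagrams in Theorem \ref{thm:diagrams}.

Several ingredients are borrowed. Deducing asphericity and hyperbolicity from angles is the \emph{weight test} of Gersten \cite{Gersten} and Pride \cite{Pride}, which extends a test of Sieradski \cite{Sieradski}; see also \cite[Section 5]{AW}. We prove the case we need. The closest earlier argument is that of Costa and Farber \cite{CF}. They locate three nearby vertices of small degree in any triangulated sphere, and count free edges to show that the image of their stars is too dense to occur. The count in our Lemma \ref{lem:two} is theirs. What is new here is to make that count in the complex itself and convert it into angles, which handle disks and spheres together. The first-moment bounds in Lemmas \ref{lem:sparse} and \ref{lem:nontrivial} are as in \cite{KN}, and we repeat their short proofs.

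In Section \ref{sec:neg} we show that $T$ is locally sparse, and in Section \ref{sec:angles} we construct the angles. Section \ref{sec:hyper} proves hyperbolicity, Section \ref{sec:nontrivial} shows that $H_1(T)\ne0$, and Section \ref{sec:coho} finishes the proof of Theorem \ref{thm:main}. Section \ref{sec:questions} lists two questions.

\section{Negative correlation}\label{sec:neg}

We begin with a known consequence of the work of Kalai and Lyons \cite{Kalai,Lyons03,Lyons09}. It does not require the full strength of negative association.

\begin{lemma}\label{lem:neg}
Let $T\sim\T(n)$. For every set $F$ of triangles, $\prob[F\subseteq T]\le(3/n)^{|F|}$.
\end{lemma}

\begin{proof}
Let $B$ be the boundary matrix whose columns are indexed by all triangles on $[n]$, keeping only the rows of the $\binom{n-1}{2}$ edges that avoid the vertex $n$. The deleted edges form a spanning tree. So if $S$ has all edges and $\binom{n-1}2$ triangles, the square submatrix $B_S$ has kernel $H_2(S)$ and cokernel $H_1(S)$. Thus $|\det B_S|$ is $|H_1(S)|$ when $S$ is a $2$-tree, and is zero otherwise.

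Let $\Lambda$ be the diagonal matrix with a variable $x_t$ for each triangle $t$, and put $M=B^\top(BB^\top)^{-1}B$. The Cauchy--Binet formula and the identity $\det(I+PQ)=\det(I+QP)$ give
$$\expect\prod_{t\in T}(1+x_t)=\frac{\det\left(B(I+\Lambda)B^\top\right)}{\det(BB^\top)}=\det(I+\Lambda M).$$
Comparing coefficients, $\prob[F\subseteq T]=\det M_{F,F}$. The matrix $M$ is positive semidefinite, so Hadamard's inequality bounds this by $\prod_{t\in F}M_{t,t}$. By symmetry, $M_{t,t}=\prob[t\in T]=\binom{n-1}{2}/\binom n3=3/n$.
\end{proof}

From now on $X$ denotes a finite connected $2$-dimensional simplicial complex, and $f_i$ counts $i$-dimensional faces.

\begin{definition}
We call $X$ \emph{sparse} if, for each $k<300$, no $k$ vertices of $X$ span more than $k$ triangles.
\end{definition}

\begin{lemma}\label{lem:sparse}
With probability $1-O(1/n)$, the complex $T\sim\T(n)$ is sparse.
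\end{lemma}

\begin{proof}
By Lemma \ref{lem:neg}, the probability that it is not sparse is at most
\[\sum_{k<300}\binom nk\binom{\binom k3}{k+1}\left(\frac3n\right)^{k+1}=O(1/n).\qedhere\]
\end{proof}

\section{Wheels and angles}\label{sec:angles}

This section is deterministic. The \emph{link} of a vertex $v$ of $X$ is the graph with an edge $xy$ for each triangle $vxy$. A \emph{wheel} with \emph{hub} $v$ is the cone from $v$ over a simple cycle in this link. Its \emph{length} is its number of triangles, which is at least $3$.

\begin{theorem}\label{thm:angles}
Suppose that $X$ is sparse and $H_2(X;\Q)=0$. Then the corners of the triangles of $X$ can be given positive angles so that
\begin{itemize}
\item[(a)] the angles of each triangle sum to at most $177^\circ$, and
\item[(b)] the angles at the hub of each wheel sum to at least $360^\circ$.
\end{itemize}
\end{theorem}

The angles are just numbers, and need not come from a metric. Small angles suffice for long wheels. A short wheel needs large angles at its hub, and the only difficulty is that two hubs may compete for the same triangle.

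\begin{definition}
A wheel is \emph{short} if its length is less than $60$. A triangle is \emph{contested} if it lies in two short wheels with different hubs. A wheel is \emph{crowded} if it has length $3$ and two of its triangles are contested.
\end{definition}

In the next two lemmas, $X$ is as in Theorem \ref{thm:angles}. Since $X$ is $2$-dimensional, every subcomplex $S$ also has $H_2(S;\Q)=0$.

\begin{lemma}\label{lem:two}
Let $W$ and $W'$ be short wheels with a common triangle, possibly with $W=W'$. Then $W\cup W'$ contains at most two contested triangles.
\end{lemma}

\begin{proof}
Suppose that it contains three, $t_1,t_2,t_3$. By adding one more short wheel for each $t_i$, we obtain a connected union $S$ of at most five short wheels, in which each $t_i$ lies in two wheels with different hubs. Write $f_j=f_j(S)$, and note that $f_2<300$.

Call an edge \emph{free} if it lies in exactly one triangle of $S$. All other edges of $S$ lie in at least two. An edge of a wheel that contains the hub is not free. Hence every triangle of $S$ has at most one free edge, and $t_1,t_2,t_3$ have none. So there are at most $f_2-3$ free edges, and counting incidences of edges with triangles gives
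$$2f_1\le 3f_2+(f_2-3).$$
As $S$ is connected and $H_2(S;\Q)=0$, its Euler characteristic is at most $1$. Therefore
$$f_0\le 1+f_1-f_2\le f_2-\tfrac12,$$
which contradicts sparsity.
\end{proof}

\begin{lemma}\label{lem:crowded}
Two crowded wheels with a common triangle have the same hub.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:two}, they have the same two contested triangles. Any two triangles of a wheel of length $3$ cover its four vertices, so the wheels have the same four vertices. If their hubs were different, their union would be the boundary of a tetrahedron, which has $H_2\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:angles}]
Choose one vertex of each triangle $t$, its \emph{tip}, as follows.
\begin{itemize}
\item If $t$ is uncontested and lies in a short wheel, the tip is the hub of that wheel.
\item If $t$ is contested and lies in a crowded wheel, the tip is the hub of that wheel.
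\item Otherwise the tip is arbitrary.
\end{itemize}
The first rule is unambiguous by definition, and the second by Lemma \ref{lem:crowded}. Now assign angles by this table (see Figure \ref{fig:wheels}).
$$\begin{array}{l|c|c}
 & \text{at the tip} & \text{at each other corner}\\ \hline
\text{uncontested triangle} & 165^\circ & 6^\circ\\
\text{contested triangle} & 100^\circ & 30^\circ
\end{array}$$
The angle sums are $177^\circ$ and $160^\circ$, so (a) holds.

For (b), let $W$ be a wheel. If $W$ is not short, its total at the hub is at least $60\cdot6^\circ=360^\circ$. If $W$ is short, each of its uncontested triangles contributes $165^\circ$, and each of its contested triangles contributes at least $30^\circ$. So if two of its triangles are uncontested, the total is at least
$$165^\circ+165^\circ+30^\circ=360^\circ.$$
Otherwise, Lemma \ref{lem:two} forces $W$ to consist of one uncontested and two contested triangles. Then $W$ is crowded, and the total is
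\[165^\circ+100^\circ+100^\circ=365^\circ.\qedhere\]
\end{proof}

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=1.1]
\coordinate (x) at (-2.6,0);
\coordinate (y) at (2.6,0);
\coordinate (z) at (0,4.2);
\coordinate (v) at (0,0.9);
\coordinate (w) at (0,2.3);
\fill[gray!25] (x)--(v)--(y)--(w)--cycle;
\draw (x)--(y)--(z)--cycle;
\draw (x)--(v)--(y)--(w)--cycle;
\draw (v)--(w)--(z);
\fill (v) circle (2pt);
\fill (w) circle (2pt);
\node at (0,0.55) {\scriptsize $165$};
\node at (-0.35,1.08) {\scriptsize $100$};
\node at (0.35,1.08) {\scriptsize $100$};
\node at (-0.22,1.8) {\scriptsize $30$};
\node at (0.22,1.8) {\scriptsize $30$};
\node at (-0.38,2.48) {\scriptsize $165$};
\node at (0.38,2.48) {\scriptsize $165$};
\end{tikzpicture}
\caption{A crowded wheel (lower hub) overlapping a wheel of length $4$ (upper hub). The contested triangles are shaded, and the angles at the hubs are given in degrees.}
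\label{fig:wheels}
\end{figure}

\section{Hyperbolicity}\label{sec:hyper}

We now use the angles to bound areas. First we recall the language of diagrams.

A \emph{diagram} over $X$ is a finite cell complex $D$, whose $2$-cells are triangles, with a map $D\to X$ that takes each closed cell isomorphically onto a simplex. It is \emph{spherical} if $D$ is a $2$-sphere. It is a \emph{disk diagram} if $D$ is contractible and embedded in the plane, and then its \emph{boundary} is the image of the closed walk around the outer region. A vertex is \emph{interior} if it is not on this walk; in a sphere, every vertex is interior. A diagram is \emph{reduced} if no two triangles with a common edge have the same image.

A \emph{loop} $\gamma$ is a closed edge path in $X$, and $L(\gamma)\ge1$ is its number of edges. If $\gamma$ is null-homotopic, $A(\gamma)$ is the least number of triangles in a disk diagram with boundary $\gamma$.

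\begin{definition}
The group $\pi_1(X)$ is \emph{hyperbolic} if the ratio $A(\gamma)/L(\gamma)$ is bounded over all null-homotopic loops $\gamma$.
\end{definition}

This is the isoperimetric form of Gromov's definition, also used in \cite{KN}. It depends only on the group; see \cite{Gromov} or \cite[Chapter III.H]{BH}.

The following classical facts hold for every $X$. The first is van Kampen's lemma \cite[Chapter V]{LS}, \cite[Section 2]{MW}. For the second, see \cite[Lemma 2.1]{Ronan} or \cite{Gersten}.

\begin{theorem}\label{thm:diagrams}
\leavevmode
\begin{enumerate}
\item Every null-homotopic loop in $X$ is the boundary of a reduced disk diagram.
\item If $X$ is not aspherical, there is a reduced spherical diagram over $X$.
\end{enumerate}
\end{theorem}

Both hyperbolicity and asphericity will come from one inequality.

\begin{lemma}\label{lem:count}
Suppose that $X$ is sparse and $H_2(X;\Q)=0$. If $D$ is a reduced disk or spherical diagram over $X$ with $i$ interior vertices, then
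$$360\,i\le177\,f_2(D).$$
\end{lemma}

\begin{proof}
Pull the angles of Theorem \ref{thm:angles} back to $D$. By (a), their sum is at most $177\,f_2(D)$ degrees. The triangles around an interior vertex of $D$ trace a closed walk in the link of its image. This walk never backtracks, because $D$ is reduced, so it contains a simple cycle. By (b) and positivity, the angles at each interior vertex therefore sum to at least $360^\circ$.
\end{proof}

\begin{theorem}\label{thm:hyperbolic}
Suppose that $X$ is sparse and $H_2(X;\Q)=0$. Then $A(\gamma)\le60\,L(\gamma)$ for every null-homotopic loop $\gamma$, so $\pi_1(X)$ is hyperbolic.
\end{theorem}

\begin{proof}
Take a reduced disk diagram $D$ with boundary $\gamma$, and write $f_j=f_j(D)$ and $L=L(\gamma)$. Counting the two sides of each edge gives $2f_1=3f_2+L$, so Euler's formula gives $f_0=1+(f_2+L)/2$. At most $L$ vertices lie on the boundary, so at least $(f_2-L)/2$ are interior. By Lemma \ref{lem:count},
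$$180(f_2-L)\le177f_2,$$
that is, $f_2\le60L$.
\end{proof}

\section{Nontriviality}\label{sec:nontrivial}

For the lower bound on cohomological dimension we need the following count from \cite{KN}, which is based on an observation of Kalai \cite{Kalai}.

\begin{lemma}\label{lem:nontrivial}
Let $T\sim\T(n)$. Then $\prob[H_1(T)=0]\le\exp(-\Omega(n^2))$.
\end{lemma}

\begin{proof}
Put $m=\binom{n-1}{2}$. There are at most $\binom{\binom n3}{m}\le(en/3)^m$ complexes in $\T(n)$. By Theorem \ref{thm:kalai}, each one with $H_1=0$ has probability $n^{-\binom{n-2}{2}}=n^{n-2-m}$. Hence $\prob[H_1(T)=0]\le(e/3)^m\,n^{n-2}$, and $e<3$.
\end{proof}

\section{Asphericity and cohomological dimension}\label{sec:coho}

Applying Lemma \ref{lem:count} to spheres instead of disks gives the following.

\begin{theorem}\label{thm:aspherical}
Suppose that $X$ is sparse and $H_2(X;\Q)=0$. Then $X$ is aspherical.
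\end{theorem}

\begin{proof}
If not, there is a reduced spherical diagram $D$ over $X$. It has $2f_1=3f_2$, so $f_0=2+f_2/2$ by Euler's formula. Lemma \ref{lem:count} then says that $720+180f_2\le177f_2$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemmas \ref{lem:sparse} and \ref{lem:nontrivial}, with probability $1-O(1/n)$ the complex $T$ is sparse and $H_1(T)\ne0$. Assume that this is the case. Since $H_2(T;\Q)=0$, Theorems \ref{thm:hyperbolic} and \ref{thm:aspherical} give (1) and (2).

Thus $T$ is a $2$-dimensional classifying space for $G=\pi_1(T)$, and $\cd_\Z G\le2$. By the universal coefficient theorem, $H^2(G;\Z)=H^2(T;\Z)$ contains $\Ext(H_1(T),\Z)$. This group is nonzero, since $H_1(T)$ is finite and nonzero. Hence $\cd_\Z G=2$.
\end{proof}

\section{Questions}\label{sec:questions}

The proof raises two questions.

\begin{itemize}
\item {\bf Is a uniformly random $2$-tree sparse with high probability?} Theorems \ref{thm:hyperbolic} and \ref{thm:aspherical} apply to every sparse $2$-tree. A positive answer would therefore give hyperbolicity and asphericity under the uniform measure, where triangles need not be negatively correlated \cite{KN}.

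\item {\bf Does $T$ carry a locally CAT$(-1)$ metric with high probability?} Each triple of angles in our table is realized by a hyperbolic triangle, but the side lengths need not match along common edges. Can the angles be chosen so that they do?
\end{itemize}

\end{document}
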